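# Gravity does not extend to corners: AKSZ reconstruction and the strictification problem for general relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The BV–BFV programme asks for a symplectic dg manifold on every stratum of spacetime, compatible with the bulk theory. We decide when this is possible for general relativity in dimension $n\ge4$, allowing any local reformulation with finitely many fields. It is impossible at every stratum of codimension at least two, near every solution, even with nonlocal corner data. With local boundary data it is also impossible if the boundary is null at a single point. The proofs use a canonical map from a diffeomorphism-invariant theory to the AKSZ theory of its stratum data. In codimension one we prove that this map is a perturbative equivalence, as expected by Canepa, Cattaneo and Schiavina.

## 1. Introduction

The BV–BFV formalism [CMR14, CMR18] assigns to each codimension-$k$ stratum a symplectic dg manifold of degree $k-1$, onto which the bulk fields project. Such a *strict extension* is the input for a quantization compatible with cutting and gluing. Its existence depends on how the theory is formulated. Simão, Cattaneo and Schiavina [SCS] therefore asked whether a theory that is not strict can be replaced by an equivalent one that is.

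The best known results for gravity are these.

- In dimension three, gravity extends to all codimensions [CaS].
- Einstein–Hilbert (EH) theory in dimension $n\neq2$ extends to spacelike and timelike boundaries [CS16].
- Four-dimensional Palatini–Cartan (PC) theory does not [CS19]. Canepa, Cattaneo and Schiavina [CCS] repaired this on cylinders by an AKSZ construction, later shown to be equivalent to PC theory [CC25].
- The corner two-form induced by the PC boundary theory is singular [CC24]. Cattaneo, Fila-Robattino and Tecchiolli [CFT] built a strict corner theory by other means and asked whether it descends from a boundary BFV theory (see also [An, §6.3]).
- Reduced phase spaces on null hypersurfaces are studied in [CCT, HMRS].

The known obstructions concern particular Lagrangians, and [CCS] shows that such obstructions can disappear in another formulation. Theorem A below gives obstructions that no reformulation removes. Together with [CS16], it settles the strictification problem for gravity.

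A second question, raised in [CS17] and in the introduction of [CCS], is whether a reparametrization-invariant theory is equivalent to the AKSZ theory of its own BFV data. This was known for AKSZ theories and in examples, notably EH theory [CCS]. Theorem C proves it in general, perturbatively around every solution.

## 2. Definitions and results

Graded manifolds are modelled on graded Fréchet spaces. A map between them is smooth in the even degree-zero coordinates and is given by its Taylor expansion in the others. A *Q-map* intertwines homological vector fields. A *submersion* is locally a projection. *Local* means depending on finitely many derivatives of the fields, and *ultralocal* means depending on none. The symbol $\pm$ denotes Koszul signs whose values do not matter.

### Local theories

A *local BV theory* $\mathcal F$ on an oriented $n$-manifold $M$ consists of:

- a graded vector bundle $E$ of finite rank, whose sections (subject to open local conditions) are the fields;
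- a local homological vector field $Q$;
- a local two-form $\omega^0$ on fields, closed and of degree $-1$, with values in top forms on $M$, such that $L_Q\omega^0$ is $d$-exact.

In positive degree on field space, the horizontal complex of local forms is exact below the top degree [Ta]. So there is a *descent*
$$\omega^\bullet=\omega^0+\omega^1+\dots+\omega^n,\qquad (d+L_Q)\omega^\bullet=0,$$
where $\omega^j$ takes values in $(n-j)$-forms. By the same exactness, choosing other descendants, or changing $\omega^0$ by $d$-exact and $L_Q$-exact terms, changes $\omega^\bullet$ by a $(d+L_Q)$-exact term.

Let $S$ be a closed submanifold of codimension $k\geq1$. Assume it has a neighbourhood $B\times S$, where $B\subset\mathbb R^k$ is a ball with coordinates $y^i$. Let $\mathcal J$ be the manifold of normal jets of fields along $S$. It is an open part of $J=C^\infty(S,E)[[y]]$. It carries $Q$ and the $Q$-invariant two-form
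$$\omega_S=\int_S\omega^k .$$

**Definition 1.** A *model* of $\mathcal F$ at $S$ near a solution $\phi$ consists of a graded manifold $X$, a homological vector field $Q_X$, a $Q_X$-invariant two-form $\varpi$, and a Q-map $\pi:\mathcal U\to X$ defined on a neighbourhood $\mathcal U\subset\mathcal J$ of the jet of $\phi$. We require:

- **(M1)** $\pi$ depends only on normal derivatives up to some order $r$.
- **(M2)** $\pi^*\varpi=\omega_S+L_Q\beta$ for some local two-form $\beta$.

The model is *strict* if $\pi$ is a submersion and $\varpi$ is closed and weakly nondegenerate. It is *local* if $X$ is open in the sections of a finite-rank bundle over $S$, and $Q_X,\varpi,\pi$ are local.

A strict extension in the sense of [CMR14] or [MSW, Definitions 8 and 12] gives a strict model. The term $\beta$ allows for all choices of boundary and corner terms. Condition (M1) is automatic in the strict case, because $\ker d\pi=\ker\pi^*\varpi$ contains every variation vanishing to high enough order along $S$.

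For local models, $S$ may also be any small open piece of a submanifold. One then works with densities modulo exact terms on $S$, and takes the second argument of each two-form to be compactly supported. All proofs are unchanged.

**Definition 2.** A local BV theory $\mathcal F$ *contains general relativity* near an Einstein metric $g$ if there is a local Q-map $\psi$, from a neighbourhood of $g$ in the EH BV theory to $\mathcal F$, such that $\psi^*\omega^0=\omega^0_{EH}$ modulo $d$-exact and $L_Q$-exact terms.

This is weaker than equivalence. It holds whenever a local canonical transformation brings the BV action to $S_{EH}$ plus terms at least quadratic in the remaining fields and their antifields. The map $\psi$ then sets those variables to zero. This covers auxiliary fields, Stueckelberg fields, and matter expanded about its vacuum.

For PC theory, write the coframe as $L\cdot e(g)$ with $L$ a Lorentz transformation. Write the connection as the torsion-free one plus a tensor, and take $(QL)L^{-1}$ as the Lorentz ghost. The cotangent lift of this change of variables puts the action in the required form.

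### The obstruction

**Theorem A.** *Let $n\ge4$. Let $g$ be an Einstein metric near $S$, of any signature and with any cosmological constant. Let $\mathcal F$ contain general relativity near $g$.*

*(a) If $k\ge2$, then $\mathcal F$ has no model at $S$ near $\psi(g)$.*

*(b) If $k=1$ and $S$ is null at some point, then $\mathcal F$ has no local model at $S$ near $\psi(g)$.*

**Corollary 1.** *Let $R$ be a compact region, possibly with corners, in a Lorentzian Einstein spacetime $(M,g)$ of dimension $n\ge4$. The following are equivalent.*

1. *Some theory containing general relativity has strict local models near $g$ at all boundary strata of $R$.*
2. *$R$ has no corners, and each boundary component is spacelike or timelike.*

*In particular, no bounded region of Minkowski space satisfies 1.*

*Proof.* Theorem A gives $1\Rightarrow2$, and [CS16] gives $2\Rightarrow1$. On a bounded smooth region of Minkowski space, a linear function with nonzero null gradient attains its maximum at a null boundary point. ∎

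The next corollary answers the question of [CFT] negatively for boundary theories that describe general relativity in the following sense.

**Corollary 2.** *Let $n\geq4$. If a local BFV theory on an $(n-1)$-manifold has a strict descendant at a corner $S$, then its one-dimensional AKSZ theory does not contain general relativity.*

*Proof.* The descent of the AKSZ theory is the BFV descent evaluated on superfields. So restricting superfields to $t=0$ and projecting to the corner gives a model at $\{0\}\times S$. Apply Theorem A(a). ∎

### Two theorems on covariant theories

Let $D_i$ be the vector field $\phi\mapsto\partial\phi/\partial y^i$.

**Definition 3.** A theory on $B\times S$ is *covariant* if the following hold.

- $Q$ and $\omega^0$ have no explicit dependence on $y$.
- $\omega^0$ is ultralocal and fibrewise nondegenerate.
- There are $y$-independent local vector fields $\iota_i$ of degree $-1$ with $[Q,\iota_i]=D_i$ and $L_{\iota_i}\omega^0=0$.

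The last condition says that translations transverse to $S$ are gauge symmetries. In EH theory, and in the usual BV form of any diffeomorphism-invariant theory, $\iota_i$ is the constant shift of the ghost component $\xi^i$.

We write $q$ for the differential of the tangent complex at a solution.

**Theorem B (unique continuation).** *Suppose a covariant theory has a model at $S$ near a solution, with $r$ as in (M1). Let $h\in C^\infty(S,E)[[y]]$ satisfy $qh=0$ and $h=O(|y|^{r+1})$. Then $h=q\zeta$ for some $\zeta\in\mathcal D'(S,E)[[y]]$. For a local model, the same holds when $h$ has distributional coefficients.*

Taking $S$ to be a point shows that a fully extended covariant theory has only a finite-dimensional space of formal linearized solutions modulo gauge.

Now let $k=1$, let $B=I$ be an interval, and write $y=t$. The AKSZ theory is $\mathcal A=\mathrm{Map}(T[1]I,X)$. Its two-form is $\Omega=\int_I\mathrm{ev}^*\varpi$. Its homological vector field is the one that makes $\mathrm{ev}:T[1]I\times\mathcal A\to X$ a Q-map. We restrict $\mathcal F$ to fields whose jets $j_t\phi$ all lie in $\mathcal U$.

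**Theorem C (reconstruction).** *Let $\mathcal F$ be a covariant theory on $I\times S$ with a strict model satisfying $\pi^*\varpi=\omega_S$.*

*(i) There is a canonical Q-map $\Phi:\mathcal F\to\mathcal A$ with $\Phi^*\Omega=\int\omega^0$. The zero-form part of $\Phi(\phi)$ is $t\mapsto\pi(j_t\phi)$.*

*(ii) At every solution $\phi$, the tangent map $\Phi_*$ is the inclusion of a deformation retract. The projection $P$ and the homotopy $H$ are differential operators in $t$.*

*(iii) Suppose also that the model is local, that $\varpi$ is ultralocal and fibrewise nondegenerate, and that $d\pi$ has, along $\phi$, a smooth family of right inverses that are differential operators. Put $C=\ker P$. Then $\Phi$ extends to an isomorphism of formal neighbourhoods*
$$\mathcal F\times C\cong\mathcal A$$
*with local Taylor coefficients. It identifies the homological vector fields and, up to boundary terms, the BV forms. The factor $C$ is a free theory, contracted by $H$.*

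## 3. The map to the AKSZ theory

Fix a covariant theory and a model. Put $\theta^i=dy^i$, so that the functions on $T[1]B$ form the de Rham algebra $\Omega(B)$. On $T[1]B\times\mathcal U$ consider
$$\mathbb Q=d_B+\theta^iD_i+Q .$$
Integration over $S$ turns $\omega^\bullet$ into a two-form $\boldsymbol\omega$ on $\mathcal U$ with coefficients in $\Omega(B)$. The descent equation becomes $L_{\mathbb Q}\boldsymbol\omega=0$. The top component of $\boldsymbol\omega$ is $\int_S\omega^0$, and its value at $y=\theta=0$ is $\omega_S$.

The vector field $\vartheta=\theta^i\iota_i$ is even and nilpotent. Let $\tau$ be its time-one flow, so $\tau^*=e^\vartheta$. We have $[\vartheta,Q]=\theta^iD_i$ and $[\vartheta,D_j]=[\vartheta,d_B]=0$. Therefore
$$\tau^*\circ(d_B+Q)=\mathbb Q\circ\tau^* .\tag{1}$$
This conjugation is familiar from the local BRST cohomology of gravity [BBH] and from parent formulations [BG, G]. It shows that
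$$\rho=\pi\circ\mathrm{pr}_{\mathcal U}\circ\tau:\ (T[1]B\times\mathcal U,\mathbb Q)\longrightarrow(X,Q_X)$$
is a Q-map. By (M1) it has finite normal order.

**Lemma 1.** *There is a local two-form $\gamma$ with $\boldsymbol\omega=\rho^*\varpi+L_{\mathbb Q}\gamma$. If $k=1$ and $\beta=0$, then $\boldsymbol\omega=\rho^*\varpi$.*

*Proof.* Write $\boldsymbol\omega=\tau^*\boldsymbol\omega'$. By (1), $(d_B+L_Q)\boldsymbol\omega'=0$. The radial homotopy $\kappa$ of the Poincaré lemma on $B$ anticommutes with $L_Q$. Hence
$$\boldsymbol\omega'=\omega_S+(d_B+L_Q)\kappa\boldsymbol\omega' .$$
By (M2) we may take $\gamma=\tau^*(\kappa\boldsymbol\omega'-\beta)$.

For $k=1$ write $\boldsymbol\omega=\sigma+\theta\alpha$, where $\theta\alpha=\int_S\omega^0$. Descent gives $(\partial_t+L_D)\sigma=L_Q\alpha$. The operator $\partial_t+L_D$ is injective on local two-forms, because it raises the total number of $t$-derivatives on the two variations. Since $\alpha$ is independent of $t$, so is $\sigma$, and thus $\sigma=\omega_S$. Using $L_\iota\alpha=0$,
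$$L_DL_\iota\sigma=L_\iota L_Q\alpha=L_D\alpha .$$
So $L_\iota\sigma=\alpha$, which means $\boldsymbol\omega=\tau^*\omega_S=\rho^*\varpi$. ∎

We now linearize at a solution $\phi$, shrinking $B$ so that $j_y\phi\in\mathcal U$ for all $y$. Let $\mathcal E=C^\infty(B\times S,E)$, with differential $q$.

The section $j\phi:T[1]B\to T[1]B\times\mathcal U$ is a Q-map. The vertical tangent complex along it is $\Omega(B,J)$, with differential
$$\mathcal D=q+\theta^i\nabla_i,\qquad\nabla_i=\partial_i-D_i .$$
Jet prolongation $j:\mathcal E\to\Omega(B,J)$ is a chain map.

Let $\Omega(B,V)$ be the tangent complex of $X$ along $\rho\circ j\phi$. In a chart its differential is $\mathcal D_X=d_B+A$, where $A$ is $\Omega(B)$-linear. The tangent map $\rho_*:\Omega(B,J)\to\Omega(B,V)$ is an $\Omega(B)$-linear chain map. Thus
$$W=\rho_*\,j:\mathcal E\to\Omega(B,V)$$
is a chain map and a differential operator of finite order in $y$.

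Evaluating Lemma 1 and the identity $L_{Q_X}\varpi=0$ along these Q-maps gives
$$\boldsymbol\omega(e,f)=\varpi(We,Wf)+d_B\gamma(e,f)\pm\gamma(qe,f)\pm\gamma(e,qf),\tag{2}$$
$$d_B\varpi(v,v')=\pm\varpi(\mathcal D_Xv,v')\pm\varpi(v,\mathcal D_Xv').\tag{3}$$

## 4. Proof of Theorem B

All operators in (2) and (3) are differential in $y$, so they act on formal series at $y=0$.

**Step 1: $Wh$ is exact.** Give each $y^i$ and each $\theta^i$ weight one. Write $A=A_0+A_+$, where $A_0$ is constant and $A_+$ raises the weight. The radial homotopy $\kappa$ preserves the weight and anticommutes with $A_0$. So on series without constant term,
$$\mathcal D_X\kappa+\kappa\mathcal D_X=1+(\text{a weight-raising operator}).$$
This operator is invertible and commutes with $\mathcal D_X$. Hence the series without constant term form an acyclic complex.

The series $Wh$ is closed. Its constant term is $d\pi(h)$, which vanishes by (M1). Therefore $Wh=\mathcal D_Xv$ for some formal series $v$.

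**Step 2: $h$ is exact.** Write $\langle e,f\rangle=\int_S\omega^0(e,f)$, a top form in $y$. Put $e=h$ in (2), apply (3) to $v$ and $Wf$, and take top-degree components. For all $f$ we get
$$\langle h,f\rangle=\lambda(qf)+d_B\mu(f),\tag{4}$$
where $\lambda(f)$ is the top component of $\pm\varpi(v,Wf)\pm\gamma(h,f)$.

Both $\lambda$ and $\mu$ have the form $f\mapsto\sum_\nu c_\nu(\partial_y^\nu f)$. The sum is finite, and each $c_\nu$ is a formal differential form in $y$ whose coefficients are distributions on $S$.

Modulo $d_B$ of such expressions, a top-degree expression has exactly one representative of order zero, namely $\sum_\nu(-\partial_y)^\nu c_\nu$. Since $\omega^0$ is fibrewise nondegenerate, there is a $\zeta\in\mathcal D'(S,E)[[y]]$ with $\lambda(f)\equiv\langle\zeta,f\rangle$.

The $Q$-invariance of $\omega^0$ modulo $d$ gives $\langle\zeta,qf\rangle\equiv\pm\langle q\zeta,f\rangle$. So (4) reads $\langle h\mp q\zeta,f\rangle\equiv0$. Uniqueness of the order-zero representative gives $h=\pm q\zeta$.

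For a local model, every Taylor coefficient of $W$, $A$, $\varpi$ and $\gamma$ is a differential or bidifferential operator on $S$. The chain-map identities, and (2) and (3) in their first argument, therefore extend to distributions. The same proof then applies to distributional $h$. ∎

## 5. Proof of Theorem A

Suppose a model exists. Composing $\pi$ with $\psi$ gives a model of EH theory. Here (M2) follows from the uniqueness of descent, and locality is preserved. So we may assume that $\mathcal F$ is EH theory, which is covariant.

Theorem B then says that every formal solution of the linearized Einstein equations with $h=O(|y|^{r+1})$ equals $L_\zeta g$ for a formal distributional vector field $\zeta$. By linearity this also holds for complex $h$. We construct solutions that violate it, using progressing waves (compare [CB]).

We use two freedoms.

- The set $\mathcal U$ is open, so we may replace $g$ by $f^*g$ for any diffeomorphism $f$ close to the identity. Equivalently, we may perturb $S$ slightly.
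- A change of coordinates preserving $S$ acts on the coefficients of formal series by differential operators. So we may compute in any adapted coordinates.

### Step 1: the phase

Near a point $p\in S$ we construct the following data.

- A hypersurface $N$ through $p$.
- A complex function $u$ such that $\nabla u$ is transverse to $N$ and $g^{-1}(du,du)$ vanishes to infinite order on $N$.
- Formal series $U_0,U_1,\dots$, annihilated by all functions vanishing to infinite order on $N$, with
$$dU_m=U_{m-1}\,du\quad(m\geq1),\qquad U_m=w\,\frac{(\ell_iy^i)^m}{m!}+O(|y|^{m+1}).\tag{5}$$

Here $\ell=\ell_i\,dy^i$ is a conormal field with $\ell(p)=du(p)$. The coefficient $w$ is a measure on $S$, supported in $S\cap N$, with $p\in\operatorname{supp}w$.

*Case (a).* Perturb $S$ so that $g^{-1}$ is nondegenerate on the conormal space at $p$. Since $k\ge2$, there is a nonvanishing complex null conormal field $\ell$ near $p$. After relabelling, $g^{-1}(\ell,dy^1)\ne0$.

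Put $N=\{y^1=0\}$ and $u|_N=\sum_{i\ge2}\ell_iy^i$. Regarded as an equation for $\partial_1u$, the eikonal equation $g^{-1}(du,du)=0$ has the simple root $\ell_1$ along $S$. It therefore determines $\partial_1u$ on $N$ near $p$, and then all higher $y^1$-derivatives recursively. Borel's lemma gives $u$.

Take $U_m=u^m/m!$ and $w=1$. These series have smooth coefficients.

*Case (b).* Let $S=\{t=0\}$ and $\nu=g^{-1}(dt,dt)$, with $\nu(p)=0$. Choose a function $z$ with $z(p)=0$ and $(\nabla t)z\ne0$. Replacing $t$ by $t+sz^2/2$ near $p$ changes $(\nabla t)\nu$ at $p$ by $2s((\nabla t)z)^2$. So after a small perturbation, $(\nabla t)\nu\ne0$ at $p$.

Then $N=\{\nu=0\}$ is a hypersurface transverse to $\nabla t$. It is also transverse to $S$, since $\nabla t$ is tangent to $S$ at $p$. The method of characteristics gives a real solution $u$ of the eikonal equation with $u=t$ and $du=dt$ on $N$.

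Write $u=t+F\nu^2$. The eikonal equation gives $1+4F\,(\nabla t)\nu=0$ on $N$, so $F\ne0$. Change the signs of $t$ and $u$ if necessary, and put $x=\sqrt{2F}\,\nu$. Then
$$u=t+x^2/2,\qquad N=\{x=0\}.$$
This is the geometry of Leray's study of characteristic points [Le]. Complete $t,x$ to a coordinate system and set
$$w_l=\frac{(-1/2)^l}{l!}\,\delta^{(2l)}(x),\qquad U_m=\sum_{l\ge0}w_l\,\frac{t^{m+l}}{(m+l)!}.$$
We have $xw_0=0$ and $xw_{l+1}=w_l'$. Hence $\partial_tU_m=U_{m-1}$ and $\partial_xU_m=xU_{m-1}$. This is (5), with $w=\delta(x)$ and $\ell=dt$.

### Step 2: the amplitudes

Let $\mathrm{Ric}=c\,g$, and write
$$\bar h=h-\tfrac12g\operatorname{tr}h,\qquad(\mathsf Lh)_{\mu\nu}=\Box h_{\mu\nu}+2R_{\mu\alpha\nu\beta}h^{\alpha\beta}.$$
We use three standard facts about Einstein metrics [Li].

- The linearization of $\mathrm{Ric}-cg$ is $-\frac12(\mathsf Lh)_{\mu\nu}+\nabla_{(\mu}(\operatorname{div}\bar h)_{\nu)}$.
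- $\mathsf L$ commutes with $h\mapsto\bar h$.
- $\operatorname{div}\mathsf L=(\Box+c)\operatorname{div}$.

So it suffices to solve $\mathsf L\bar h=0$ and $\operatorname{div}\bar h=0$.

Along $N$, the quotient $du^\perp/\mathbb C\,du$ is a nondegenerate complex quadratic space of dimension $n-2\ge2$. So near $p$ there is a complex covector field $\epsilon$ along $N$ with
$$g^{-1}(\epsilon,\epsilon)=g^{-1}(\epsilon,du)=0,\qquad\epsilon\wedge du\ne0 .$$
This is where $n\ge4$ is used. Let $\chi$ be a cutoff function on $N$ with small support and $\chi(p)=1$.

Put $T=2\nabla_{\nabla u}+\Box u$. We choose symmetric tensors $a_0,a_1,\dots$, as Taylor series along $N$, satisfying
$$Ta_j+\mathsf La_{j-1}=0,\qquad a_{-1}=0 .\tag{6}$$
Since $\nabla u$ is transverse to $N$, the values $a_j|_N$ can be prescribed freely. Take $a_0|_N=\chi\,\epsilon\otimes\epsilon$. For $j\ge1$, choose $a_j|_N$, supported in $\operatorname{supp}\chi$, so that
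$$b_j:=a_j(\nabla u,\cdot)+\operatorname{div}a_{j-1}$$
vanishes on $N$. This is possible because $a\mapsto a(\nabla u,\cdot)$ is surjective. Note that $b_0|_N=0$ too.

We claim that each $b_j$ vanishes as a Taylor series. With a formal parameter $s$, equation (6) says $\mathsf L\big(e^{su}\sum a_js^{-j}\big)=0$. Taking the divergence gives $(\Box+c)\big(e^{su}\sum b_js^{-j}\big)=0$, that is,
$$Tb_j+(\Box+c)b_{j-1}=0 .$$
The claim follows by induction on $j$.

For $m\ge2$ define $h_m$ by
$$\bar h_m=\sum_{j\ge0}a_jU_{m+j},$$
extended by zero along $S$. The sum converges as a formal series in $y$. By (5),
$$\mathsf L\bar h_m=\sum_j(Ta_j+\mathsf La_{j-1})U_{m+j-1}=0,\qquad\operatorname{div}\bar h_m=\sum_jb_jU_{m+j-1}=0 .$$
So $h_m$ solves the linearized Einstein equations. Since $\epsilon\otimes\epsilon$ is traceless,
$$h_m=w\chi\,\epsilon\otimes\epsilon\,\frac{(\ell_iy^i)^m}{m!}+O(|y|^{m+1}).\tag{7}$$

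### Step 3: the contradiction

By Theorem B, $h_m=L_{\zeta_m}g$ for every $m>\max(r,1)$. In case (b) this uses the locality of the model.

If $h=L_\zeta g$, then
$$\nabla_\mu\nabla_\nu\zeta_\sigma=(\text{curvature})\cdot\zeta+\tfrac12\big(\nabla_\mu h_{\nu\sigma}+\nabla_\nu h_{\mu\sigma}-\nabla_\sigma h_{\mu\nu}\big).$$
Thus there is a fixed linear connection $\nabla^K$ such that $Z=(\zeta,\nabla\zeta)$ satisfies
$$\nabla^KZ=O(|y|^{m-1})\quad\text{whenever } h=O(|y|^m).\tag{8}$$

Restrict to a connected neighbourhood of $p$ in $S$. By (8), each $Z_m|_S$ is a parallel distributional section. Such sections are smooth by elliptic regularity, and they form a finite-dimensional space. So some nontrivial finite linear combination $\zeta$ of the $\zeta_m$ has $Z|_S=0$.

Let $m$ be the smallest index that occurs, normalize its coefficient to one, and put $h=L_\zeta g$. Then $h$ has the leading term (7). The normal components of (8) give $Z=O(|y|^m)$, and hence $\zeta=O(|y|^{m+1})$.

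Let $\hat\partial_\mu$ be $\partial/\partial y^i$ for a normal index and zero for a tangential one. The part of $h$ of degree $m$ in $y$ is then
$$h^{(m)}_{\mu\nu}=\hat\partial_\mu\zeta^{(m+1)}_\nu+\hat\partial_\nu\zeta^{(m+1)}_\mu .$$
Consequently $\hat\partial_\alpha\hat\partial_\beta h^{(m)}_{\mu\nu}$ vanishes when antisymmetrized in $(\alpha,\mu)$ and in $(\beta,\nu)$. But by (7) this expression is a nonzero multiple of
$$w\chi\,(\ell\wedge\epsilon)\otimes(\ell\wedge\epsilon)\,(\ell_iy^i)^{m-2},$$
which does not vanish near $p$. This proves Theorem A. ∎

The obstruction persists in perturbation theory.

**Corollary 3.** *Let $S$ be a null hyperplane, or a linear subspace of codimension at least two, in Minkowski space of dimension $n\geq 4$. No theory containing general relativity has a local model at $S$, even if all data are only formal power series at the flat metric, with local Taylor coefficients of unbounded order.*

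*Proof.* The flat metric $\eta$ does not depend on $y$. So $\tau\circ j\eta$ is the point $(\eta,\ \xi=\theta^i\partial_i)$, a nilpotent deformation of $\eta$. Sections 3 and 4 then involve only finitely many Taylor coefficients, and Theorem B holds.

Choose a constant complex null conormal $\ell\ne0$ and a constant $\epsilon$ as in Step 2. For every $m\ge2$, the linearized solution $(\ell_iy^i)^m\,\epsilon\otimes\epsilon$ has nonzero linearized curvature. It is therefore not pure gauge, contradicting Theorem B for large $m$. ∎

## 6. Proof of Theorem C

### Part (i)

The map $(t,\theta,\phi)\mapsto(t,\theta,j_t\phi)$ intertwines $d_I+Q$ with $\mathbb Q$. Composing it with $\rho$ gives a Q-map $T[1]I\times\mathcal F\to X$, which is the same as a Q-map $\Phi:\mathcal F\to\mathcal A$. Its zero-form part is $\pi(j_t\phi)$. Lemma 1 gives $\Phi^*\Omega=\int\omega^0$.

### Part (ii)

Here $\Phi_*=W$. We first retract $\Omega(I,J)$ onto $\mathcal E$, and then show that the retraction descends to $\Omega(I,V)$.

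Write $e\in C^\infty(I,J)$ as the sequence $(e_0,e_1,\dots)$ of its normal-derivative components. Then $(\nabla e)_j=\dot e_j-e_{j+1}$. Define $G$ by
$$(Gl)_0=0,\qquad(Gl)_{j+1}=\partial_t(Gl)_j-l_j .$$
It satisfies $\nabla G=1$ and $G\nabla e=e-j(e_0)$. On $\Omega(I,J)$ we have $\mathcal D(e+\theta l)=qe+\theta(\nabla e-ql)$. Set
$$H(e+\theta l)=Gl,\qquad P(e+\theta l)=(e-qGl)_0 .$$
Since $q$ commutes with $\nabla$, we have $Gql=G\nabla qGl=qGl-j((qGl)_0)$. It follows that
$$\mathcal DH+H\mathcal D=1-jP,\qquad Pj=1,\qquad H^2=0,\quad Hj=0,\quad PH=0 .\tag{9}$$
In particular, $P$ is a chain map.

Since $\pi$ is a submersion, $d\pi$ has a smooth family of right inverses along $j\phi$. So $\rho_*=d\pi+\theta(\cdots)$ has an $\Omega(I)$-linear right inverse. Since $\varpi$ is weakly nondegenerate and $\boldsymbol\omega=\rho^*\varpi$, we obtain
$$\Omega(I,V)=\Omega(I,J)/K,\qquad K=\ker\boldsymbol\omega .$$
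It remains to prove that $P(K)=0$ and $H(K)\subset K$.

Let $J^\vee$ be the space of finite-order covectors $f\mapsto\sum_j\alpha_j(f_j)$. The dual connection is $(\nabla\alpha)_j=\dot\alpha_j+\alpha_{j-1}$. Hence, if $\nabla\alpha$ has order zero, then $\alpha=0$.

View $\boldsymbol\omega$ as a chain map $b+\theta a:\Omega(I,J)\to\Omega(I,J^\vee)$. Here $b$ comes from $\omega_S$ and $a$ from $\omega^0$. Because $\omega^0$ is ultralocal and nondegenerate, $ae$ has order zero and vanishes exactly when $e_0=0$. The chain-map condition gives
$$\nabla b-b\nabla=qa+aq .$$
Apply this to $Gl$, using $aGl=0$ and $\nabla Gl=l$. The result is $\nabla(bGl)=bl+aqGl$, and therefore
$$ae+bl=a(e-qGl)+\nabla(bGl).\tag{10}$$

If $e+\theta l\in K$, the left side of (10) vanishes. Then $\nabla(bGl)$ has order zero, so $bGl=0$. Together with $aGl=0$, this gives $H(e+\theta l)\in K$. Equation (10) now reads $a(e-qGl)=0$, which gives $P(e+\theta l)=0$.

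So $P$, $H$ and the identities (9) descend to $\Omega(I,V)$, with $j$ replaced by $\Phi_*$. The descended operators involve only finitely many components of $Gl$, so they are differential in $t$.

### Part (iii)

Under the extra hypotheses, $P$ and $H$ are differential operators on $I\times S$. Evaluate (10) on $jf$, with $f$ compactly supported in the interior of $I$, and integrate over $I$. The last term is a total derivative, so
$$\Omega(v,\Phi_*f)=\int\omega^0(Pv,f).$$
Thus $\Omega(I,V)=\Phi_*\mathcal E\oplus C$ is an orthogonal sum of complexes. Let $\omega_C$ be the constant form induced on $C$.

The rest adapts the decomposition theorem for cyclic homotopy algebras [Ka]. All series have local coefficients, and forms are taken modulo total derivatives.

The formal map $(e,c)\mapsto\Phi(\phi+e)+c$ has a linear part with a differential inverse. Use it to identify $\mathcal A$ with $\mathcal F\times C$. Let $Q_0$ be the sum of $Q$ and the linear homological vector field of $C$. Then $Q_{\mathcal A}-Q_0$ vanishes on $\{c=0\}$ and is at least quadratic.

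*Matching the vector fields.* The lowest term of $Q_{\mathcal A}-Q_0$, of degree $m$ say, commutes with the linear part of $Q_0$. It is therefore a cocycle in
$$\bigoplus_{j\ge1}\mathrm{Hom}_{\rm loc}\big(\mathrm{Sym}^{m-j}\mathcal E\otimes\mathrm{Sym}^jC,\ \mathcal E\oplus C\big).$$
The $j$-th summand is contracted by $1/j$ times $H$, acting as a derivation on the $C$-arguments. So the term is removed by the flow of a local vector field of degree $m$ that vanishes on $\{c=0\}$. Iterating, we arrange $Q_{\mathcal A}=Q_0$.

*Matching the forms.* Let $\Omega_0=\int\omega^0\oplus\omega_C$ and $\Delta=\Omega-\Omega_0$. The form $\Delta$ is closed and $Q_0$-invariant. It pulls back to zero on $\{c=0\}$ by (i), and it has no constant term by orthogonality.

Let $\mathsf E$ be the Euler vector field of $C$, which commutes with $Q_0$. Then $\mu=i_{\mathsf E}L_{\mathsf E}^{-1}\Delta$ is a $Q_0$-invariant primitive of $\Delta$. Its coefficients are at least quadratic and vanish on $\{c=0\}$.

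The constant term of $\Omega_0+s\Delta$ has a differential inverse. So Moser's equation
$$i_{Y_s}(\Omega_0+s\Delta)=-\mu$$
has a unique local formal solution $Y_s$. By uniqueness, $Y_s$ commutes with $Q_0$. Its flow fixes $\{c=0\}$ and identifies $\Omega$ with $\Omega_0$. ∎

By (9), $C=HC\oplus\mathcal D_XC$. Both summands are isotropic, the first because $aG=0$. So $HC$ is a gauge fixing for $C$, with differential propagator $H$. Integrating out $C$ is a decoupled Gaussian integral, and it leaves $\mathcal F$. This is, in perturbation theory, the effective BV-equivalence of [CCS].

## 7. Scope

All results here are classical, and Theorem C(iii) is a statement about formal power series. We do not construct a quantization. Theorem A shows that the classical input for a strict BV–BFV quantization of gravity with corners does not exist.

Theorem A leaves three routes open.

- One can use infinitely many fields, as in parent formulations [G].
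- One can freeze the diffeomorphisms that move the stratum, as in the tangent theory of [CC24] and in [HMRS].
- One can keep the unreduced descent data [MSW] and seek a quantization that does not need a symplectic corner space.
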